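# Elementary proofs of Tiba's theorems on holomorphic sections near a Lagrangian submanifold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tiba proved two main theorems about holomorphic sections of $L^k$ on shrinking tubes around a Bohr–Sommerfeld Lagrangian submanifold. The first is a sharp lower bound for the $L^2$-norm. The second says that sections with small horizontal derivatives are asymptotically constant along the normal fibres. We give short, self-contained and mutually independent proofs of both, in a stronger quantitative form. The first follows from the sub-mean value inequality and Fubini's theorem. The second follows from the Cauchy–Riemann equation and a Gaussian Poincaré inequality, which we prove in a few lines.

## 1. Setting and known results

Let $(M,\omega,J)$ be a Kähler manifold of complex dimension $n$, not necessarily compact. Its metric is $\omega(\cdot,J\cdot)$ and its volume form is $dv=\omega^n/n!$. Let $L$ be a Hermitian holomorphic line bundle whose Chern connection $\nabla$ has curvature $-2i\omega$. Let $X\subset M$ be a compact Lagrangian submanifold, with induced volume density $dv_X$ and intrinsic distance $\operatorname{dist}_X$. Put
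$$
\delta(q)=\operatorname{dist}_M(q,X),\qquad V_r=\{\delta<r\},\qquad \|f\|_r^2=\int_{V_r}|f|^2\,dv .
$$

Since $X$ is Lagrangian, $T_pM=T_pX\oplus JT_pX$ orthogonally for $p\in X$. For small $r$, the map $(p,\nu)\mapsto\exp_p(J\nu)$ identifies $\{(p,\nu)\in TX:|\nu|<r\}$ with $V_r$, and $\delta(p,\nu)=|\nu|$. Write $\Pi(p,\nu)=p$.

For a vector field $E$ on $X$, let $E^h$ be its Levi-Civita horizontal lift to $TX$. We use only that $E^h$ is smooth and equals $E$ along $X$.

The submanifold $X$ is *Bohr–Sommerfeld* if $L|_X$ has a parallel section $\zeta$ of norm one. In the next two theorems $X$ is Bohr–Sommerfeld, and $s$ is a smooth nowhere vanishing extension of $\zeta$ to a neighbourhood of $X$ such that $\bar\partial s$ vanishes to infinite order on $X$.

**Theorem A** (Tiba [T2, Theorem 2]). *Suppose that $kr_k^2\to\infty$, and let $f_k$ be a holomorphic section of $L^k$ on $V_{r_k}$. Then*
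$$
\liminf_{k\to\infty}\Big(\frac{2k}{\pi}\Big)^{n/2}\|f_k\|_{r_k}^2\ \ge\ \liminf_{k\to\infty}\int_X|f_k|^2\,dv_X .
$$
*In particular, if $f_k/s^k\to g$ in $L^2(X)$, the left side is at least $\int_X|g|^2dv_X$.*

**Theorem B** (Tiba [T2, Theorem 3]). *Suppose that $kr_k^2\to\infty$ and $kr_k^3\to0$. Let $f_k=u_ks^k$ be a holomorphic section of $L^k$ on $V_{r_k}$. Assume:*

- $(\star1)$ $\|f_k\|_{r_k}^2=O(k^{-n/2})$.
- $(\star2)$ *For every smooth vector field $E$ on $X$ and every $\varepsilon>0$, we have $\|(E^hu_k)s^k\|_{r_k}^2\le\varepsilon k\|f_k\|_{r_k}^2$ for all large $k$.*

*Then there are $a_k\in C^\infty(X)$ such that $k^{n/2}\|f_k-(\Pi^*a_k)s^k\|_{r_k/2}^2\to0$.*

The only earlier proofs of these statements that I know are the original ones.

The proof of Theorem A in [T2] follows [T1] and imports technical lemmas from it. It transfers the problem to a real-analytic model by theorems of Whitney and Bruhat–Whitney, and restores holomorphy by Hörmander's $L^2$-estimate. It then uses the Guillemin–Stenzel solution of the homogeneous Monge–Ampère equation and Demailly's Jensen–Lelong formula.

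The proof of Theorem B uses the Bochner–Kodaira identity, cut-off estimates, the spectrum of the harmonic oscillator, and Theorem A. The case $\liminf\int_X|f_k|^2dv_X=0$ needs a separate argument, with auxiliary sections constructed by another application of Hörmander's estimate.

Other approaches are known in special cases. For global sections on compact $M$ that converge on $X$ to a smooth function, [T2, Proposition 1] deduces the lower bound for the norm over $M$ from the asymptotics of Lagrangian states [BPU, I]. Those asymptotics are refined in [T3]. The acknowledgment in [T1] reports that complex microlocal analysis simplifies the argument of that paper, at least for projective $M$. In Bargmann space, a restriction estimate with an unspecified constant follows from the norm bound in [PU].

## 2. What is new

We prove two inequalities for a single section, in the range
$$
k\ge k_0,\qquad k^{-1/2}\le r\le k^{-1/3}. \tag{1}
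$$
The constants $k_0$ and $C$ depend only on the fixed geometric data, never on $k$, $r$ or $f$. The value of $C$ may change from line to line. Taking $k_0$ large puts $V_r$ inside any prescribed neighbourhood of $X$.

**Theorem 1.** *Let $X$ be any compact Lagrangian submanifold. In the range (1), every holomorphic section $f$ of $L^k$ on $V_r$ satisfies*
$$
\int_X|f|^2\,dv_X\le(1+C\eta)\Big(\frac{2k}{\pi}\Big)^{n/2}\|f\|_r^2,
\qquad \eta=kr^3+e^{-kr^2/4}.
$$

**Theorem 2.** *Let $X$ be Bohr–Sommerfeld, and let $s$ be a smooth extension of $\zeta$ with $\bar\partial s=O(\delta^m)$ for some integer $m\ge2$. Let $Y_1,\dots,Y_N$ be smooth real vector fields near $X$ whose values at each $p\in X$ span $T_pX$. In the range (1), let $f=us^k$ be holomorphic on $V_r$, and let*
$$
a(p)=\frac{\int_{|\nu|<r/2}u(p,\nu)\,e^{-2k|\nu|^2}d\nu}{\int_{|\nu|<r/2}e^{-2k|\nu|^2}d\nu}
$$
*be the Gaussian average of $u$ in the fibre $T_pX$. Then $a\in C^\infty(X)$, and*
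$$
\|f-(\Pi^*a)s^k\|_{r/2}^2\le\frac Ck\sum_{j=1}^N\|(Y_ju)s^k\|_r^2+Ckr^{2m}\|f\|_r^2 .
$$

**Theorem 1 implies Theorem A.** Apply it to $f_k$ with $r=\min(r_k,k^{-2/5})$. Then (1) holds for large $k$, $\eta\to0$, and $\|f_k\|_r\le\|f_k\|_{r_k}$. The last assertion of Theorem A follows because $|s|=1$ on $X$. ∎

**Theorem 2 implies Theorem B.** By compactness, there are vector fields $E_1,\dots,E_N$ on $X$ that span every tangent space. Take $Y_j=E_j^h$, $m=2$ and $r=r_k$, so that (1) holds for large $k$. By $(\star2)$ and $kr_k^4\to0$, the averages $a_k$ satisfy
$$
\|f_k-(\Pi^*a_k)s^k\|_{r_k/2}^2\le o(1)\,\|f_k\|_{r_k}^2 .
$$
By $(\star1)$ the right side is $o(k^{-n/2})$. ∎

The main contribution is the simplicity of the proofs. Beyond calculus and basic differential geometry, they use only the sub-mean value inequality on a Euclidean ball. They need no solution of a $\bar\partial$-equation, Bergman kernel asymptotics, pluripotential theory or spectral theory.

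The statements are also stronger than Theorems A and B. Both are uniform in the section and have explicit error terms. Theorem 1 does not need the Bohr–Sommerfeld condition, and Theorem 2 needs only second-order vanishing of $\bar\partial s$.

The tools are classical. The sub-mean value inequality in a normalized frame is the standard way to bound the Bergman function; see Berndtsson [B]. Combining it with Fubini's theorem is familiar from the theory of Carleson measures. The observation here is that the radial weight $e^{-2k|z|^2}$ gives the sharp constant on a Lagrangian submanifold. The rotation argument in Lemma 3 is due to Maurey and Pisier [P], and that lemma takes the place of the oscillator's spectral gap in [T2].

## 3. Proof of Theorem 1

The idea is the factorization $e^{-2k|z|^2}=e^{-2k|y|^2}e^{-2k|x|^2}$ for $z=x+iy$. The left side is radial, so the sub-mean value inequality applies to it. The first factor on the right will be the metric of $L^k$, and the second will be integrated along $X$.

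**Step 1: coordinates and a frame.** Fix $p\in X$. Choose holomorphic coordinates $z=x+iy$ centred at $p$ such that the $\partial/\partial x_j$ form an orthonormal basis of $T_pX$. As $X$ is Lagrangian, the $\partial/\partial y_j=J\,\partial/\partial x_j$ complete it to an orthonormal basis of $T_pM$. The differential of $\Pi$ at $p$ is the orthogonal projection $(x,y)\mapsto x$. Hence, with $d\lambda$ denoting Lebesgue measure,
$$
dv=(1+O(|z|))\,d\lambda,\qquad \operatorname{dist}_X(p,\Pi z)^2=|x|^2+O(|z|^3). \tag{2}
$$

Let $\sigma_0$ be a holomorphic frame of $L$ near $p$. Since $\frac i2\partial\bar\partial(-\log|\sigma_0|^2)=\omega$, Taylor's formula gives
$$
-\log|\sigma_0|^2=2\operatorname{Re}Q(z)+|z|^2+O(|z|^3),
$$
where $Q$ is a holomorphic polynomial of degree at most two. The holomorphic frame $\sigma=\exp\big(Q+\frac12\sum_j z_j^2\big)\sigma_0$ therefore satisfies
$$
-\log|\sigma|^2=|z|^2-\operatorname{Re}\sum_j z_j^2+O(|z|^3)=2|y|^2+O(|z|^3). \tag{3}
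$$

Estimates (2) and (3) hold on a ball of fixed radius, uniformly in $p$. Indeed, by compactness of $X$ we may start from finitely many charts and frames, and the required affine changes of coordinates and their inverses are uniformly bounded.

**Step 2: the sub-mean value inequality.** For $k_0$ large, the ball $D=\{|z|<r/2\}$ lies in $V_r$. Write $f=F\sigma^k$ on $D$. Then $F$ is holomorphic and $|F(0)|=|f(p)|$. The sub-mean value inequality for $|F|^2$ on spheres, followed by (2) and (3), gives
$$
\begin{aligned}
|f(p)|^2\int_De^{-2k|z|^2}d\lambda
&\le\int_D|F|^2e^{-2k|y|^2}e^{-2k|x|^2}d\lambda\\
&\le(1+Ckr^3)\int_{V_r}|f(q)|^2e^{-2k\operatorname{dist}_X(p,\Pi q)^2}dv(q).
\end{aligned}
$$
In the second line we used $r\le kr^3\le1$, which follows from (1).

Write $\int_De^{-2k|z|^2}d\lambda=\mu\,(\pi/2k)^n$. Since $kr^2\ge1$, scaling shows that $\mu$ is bounded below by a positive constant. Outside $D$ we have $e^{-2k|z|^2}\le e^{-kr^2/4}e^{-k|z|^2}$, so $1-\mu\le2^ne^{-kr^2/4}$. Thus $1/\mu\le1+Ce^{-kr^2/4}$, and
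$$
|f(p)|^2\le(1+C\eta)\Big(\frac{2k}\pi\Big)^n\int_{V_r}|f(q)|^2e^{-2k\operatorname{dist}_X(p,\Pi q)^2}dv(q). \tag{4}
$$
This inequality no longer involves the chart or the frame.

**Step 3: integration over $X$.** Uniformly in $p'\in X$,
$$
\int_Xe^{-2k\operatorname{dist}_X(p,p')^2}dv_X(p)\le\Big(1+\frac Ck\Big)\Big(\frac\pi{2k}\Big)^{n/2}. \tag{5}
$$
Indeed, in normal coordinates $\xi$ on $X$ at $p'$ we have $dv_X\le(1+C|\xi|^2)\,d\xi$ on a ball of fixed radius. The complement of that ball contributes an exponentially small amount.

Integrate (4) over $p\in X$, exchange the two integrals, and apply (5) with $p'=\Pi q$. Since $1/k\le\eta\le2$, this proves Theorem 1. ∎

## 4. Proof of Theorem 2

**Lemma 3.** *Suppose $kr^2\ge1$. Let $B$ and $B'$ be the balls in $\mathbb R^n$ with centre $0$ and radii $r$ and $r/2$. Let $\gamma$ be the probability measure $(2k/\pi)^{n/2}e^{-2k|\nu|^2}d\nu$. If $u\in C^1(B,\mathbb C)$ and $a=\gamma(B')^{-1}\int_{B'}u\,d\gamma$, then*
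$$
\int_{B'}|u-a|^2\,d\gamma\le\frac{C_n}{k}\int_B|du|^2\,d\gamma ,
$$
*where $C_n$ depends only on $n$.*

*Proof.* For $\nu,w\in B'$ put
$$
\nu_t=\nu\cos t+w\sin t,\qquad w_t=-\nu\sin t+w\cos t .
$$
As $t$ runs over $[0,\pi/2]$, the point $\nu_t$ moves from $\nu$ to $w$ inside $B$, with velocity $w_t$. By Cauchy–Schwarz,
$$
|u(\nu)-u(w)|^2\le\frac\pi2\int_0^{\pi/2}|du_{\nu_t}(w_t)|^2\,dt .
$$
The rotation $(\nu,w)\mapsto(\nu_t,w_t)$ preserves $\gamma\otimes\gamma$ and maps $B'\times B'$ into $B\times\mathbb R^n$. Also $\int w_iw_j\,d\gamma(w)$ equals $1/(4k)$ if $i=j$ and $0$ otherwise. Starting with Jensen's inequality, we obtain
$$
\begin{aligned}
\gamma(B')\int_{B'}|u-a|^2d\gamma
&\le\int_{B'}\int_{B'}|u(\nu)-u(w)|^2\,d\gamma(w)\,d\gamma(\nu)\\
&\le\frac{\pi^2}4\int_B\int_{\mathbb R^n}|du_\nu(w)|^2\,d\gamma(w)\,d\gamma(\nu)
=\frac{\pi^2}{16k}\int_B|du|^2d\gamma .
\end{aligned}
$$
Finally, $kr^2\ge1$ gives $\gamma(B')\ge(2/\pi)^{n/2}\int_{|w|<1/2}e^{-2|w|^2}dw$. ∎

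We now prove Theorem 2. Near $X$ write $\nabla s=\theta\otimes s$ and $|s|^2=e^{-\varphi}$. Then
$$
\theta^{0,1}=O(\delta^m),\qquad \theta|_{TX}=0,\qquad d\theta=-2i\omega,\qquad d\varphi=-(\theta+\bar\theta). \tag{6}
$$
These relations express, in order, the hypothesis on $\bar\partial s$, the fact that $\zeta$ is parallel, the curvature condition, and the compatibility of $\nabla$ with the metric.

**Step 1: the derivatives $Y_ju$ control $du$ pointwise.** Let $\alpha$ be a complex covector at $p\in X$. If $\alpha^{0,1}=0$, then $\alpha\circ J=i\alpha$. Since $T_pM=T_pX\oplus JT_pX$,
$$
\alpha^{0,1}=0\ \text{ and }\ \alpha|_{T_pX}=0\quad\Longrightarrow\quad\alpha=0. \tag{7}
$$
So the Hermitian form $|\alpha^{0,1}|^2+\sum_j|\alpha(Y_j)|^2$ is positive definite at each point of $X$. By continuity and compactness, it is at least $C^{-1}|\alpha|^2$ on a fixed neighbourhood of $X$.

Apply this to $\alpha=du$. The equation $\bar\partial(us^k)=0$ says that $\bar\partial u=-ku\,\theta^{0,1}$. Hence
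$$
|du|^2\le C\sum_j|Y_ju|^2+Ck^2r^{2m}|u|^2\qquad\text{on }V_r. \tag{8}
$$

**Step 2: the weight is Gaussian.** We check the standard expansion
$$
\varphi(p,\nu)=2|\nu|^2+O(|\nu|^3), \tag{9}
$$
which is also the starting point of [T2]. By (6) and (7), $\theta$ vanishes at every point of $X$. So $\varphi$ and $d\varphi$ vanish on $X$, and the Hessian $H$ of $\varphi$ at $p\in X$ satisfies $H(\nu,\nu)=0$ for $\nu\in T_pX$.

By (6), the smooth form $\theta+\partial\varphi=\theta^{0,1}-\overline{\theta^{0,1}}$ is $O(\delta^2)$, so its exterior derivative vanishes at $p$. That is, $\partial\bar\partial\varphi=-2i\omega$ at $p$. Therefore
$$
H(J\nu,J\nu)=H(\nu,\nu)+H(J\nu,J\nu)=2i\,\partial\bar\partial\varphi(\nu,J\nu)=4|\nu|^2 .
$$
Taylor's formula gives (9), uniformly in $p$. Since $kr^3\le1$, it follows that on $V_r$
$$
C^{-1}e^{-2k|\nu|^2}d\nu\,dv_X\ \le\ |s|^{2k}\,dv\ \le\ Ce^{-2k|\nu|^2}d\nu\,dv_X . \tag{10}
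$$

**Step 3: Lemma 3 in each fibre.** In a local orthonormal frame of $TX$, the function $a$ is the integral of a smooth function over a fixed closed ball. Hence it is smooth. The differential of $u$ along the fibres satisfies $|d_{\rm fib}u|\le C|du|$. By (10), Lemma 3, and (10) again,
$$
\begin{aligned}
\|f-(\Pi^*a)s^k\|_{r/2}^2
&\le C\int_X\int_{|\nu|<r/2}|u(p,\nu)-a(p)|^2e^{-2k|\nu|^2}d\nu\,dv_X(p)\\
&\le\frac Ck\int_X\int_{|\nu|<r}|d_{\rm fib}u|^2e^{-2k|\nu|^2}d\nu\,dv_X\\
&\le\frac Ck\int_{V_r}|du|^2|s|^{2k}\,dv .
\end{aligned}
$$
Inserting (8) proves Theorem 2. ∎

## 5. Remarks

1. The constant in Theorem 1 is sharp. Take $M=(\mathbb C/\mathbb Z)^n$, $X=(\mathbb R/\mathbb Z)^n$, and the trivial bundle with $|1|^2=e^{-2|y|^2}$. For $f=1$ we have $\int_X|f|^2dv_X=1$, while $(2k/\pi)^{n/2}\|f\|_r^2\to1$ as $kr^2\to\infty$.

2. Since $\operatorname{Vol}(X)\inf_X|f|^2\le\int_X|f|^2dv_X$, Theorem 1 also gives [T1, Theorem 1], without its Bohr–Sommerfeld hypothesis. The Kähler form in [T1] is $\omega/\pi$ in our normalization.

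3. The pointwise estimate (8) is what makes Theorem B independent of Theorem A. In [T2] the normal derivatives are estimated by integration by parts against a cut-off function. Absorbing the resulting errors there requires a lower bound for the mass in the smaller tube, which brings in Theorem A and the auxiliary sections. Neither (8) nor Lemma 3 uses a cut-off function, so these steps are not needed.

## References

[B] B. Berndtsson, *Bergman kernels related to Hermitian line bundles over compact complex manifolds*, in: Explorations in Complex and Riemannian Geometry, Contemp. Math. 332, Amer. Math. Soc., 2003, 1–17.

[BPU] D. Borthwick, T. Paul and A. Uribe, *Legendrian distributions with applications to relative Poincaré series*, Invent. Math. 122 (1995), 359–402.

[I] L. Ioos, *Quantization and isotropic submanifolds*, arXiv:1802.09930.

[P] G. Pisier, *Probabilistic methods in the geometry of Banach spaces*, in: Probability and Analysis (Varenna, 1985), Lecture Notes in Math. 1206, Springer, 1986, 167–241.

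[PU] S. Pérez-Esteva and A. Uribe, *Szegő limit theorems for singular Berezin–Toeplitz operators*, arXiv:1801.00366.

[T1] Y. Tiba, *Asymptotic estimates of holomorphic sections on Bohr–Sommerfeld Lagrangian submanifolds*, arXiv:2109.01492.

[T2] Y. Tiba, *Polarizations and convergences of holomorphic sections on the tangent bundle of a Bohr–Sommerfeld Lagrangian submanifold*, arXiv:2501.11254.

[T3] Y. Tiba, *The first correction term in the asymptotic expansion of Bohr–Sommerfeld Lagrangian states*, arXiv:2609.10909.
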